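\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Circular Law for Chatterjee's Xi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the eigenvalues of Chatterjee's rank correlation matrix, computed from $n$ i.i.d.\ observations of $p$ independent continuous variables, obey the circular law whenever $p\to\infty$ and $p\log n=o(n^2)$. The exponent $2$ cannot be improved. We deduce this from a circular law for arrays $f(x_k,x_l)$ that need have neither independent rows nor independent columns.
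\end{abstract}

\section{Introduction}

Classical correlation coefficients measure how close the relation between two variables is to a linear or monotone one, and they can vanish for variables that are strongly dependent. Chatterjee's rank correlation $\xi$ \cite{Cha21} does not have this defect: its population value is $0$ exactly when the variables are independent, and $1$ exactly when the second is a function of the first. The two variables thus play different roles. When $\xi$ is computed for all pairs among $p$ variables, the resulting correlation matrix $\Xi$ is not symmetric, and its eigenvalues are complex.

In high dimension, the first thing to know about a correlation matrix is what its spectrum looks like when there is no dependence to detect. For a $p\times p$ matrix with eigenvalues $\lambda_1,\dots,\lambda_p\in\C$, this is described by the empirical spectral distribution
\[
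\frac1p\sum_{k=1}^p\delta_{\lambda_k}\,.
\]
When $p$ is proportional to the sample size $n$, Mar\v{c}enko-Pastur limits are known for Spearman's matrix \cite{BaiZho08} and for Kendall's matrix \cite{BanLodRig17}. The latter is also understood at the spectral edge \cite{Bao19} and for $p$ of order $n^2$ \cite{BouEspSme26}. For Chatterjee's matrix, Dong, Han and Yao \cite{DonHanYao25} studied symmetrized versions of $\Xi$ in the proportional regime and found a semicircle law; see \cite{DonHanYao26} for other consistent rank correlations. These results do not locate the eigenvalues of $\Xi$ itself. To our knowledge, that problem has remained open.

The model for such a result is the circular law: the empirical spectral distribution of a normalized matrix with i.i.d.\ entries tends to the uniform distribution on the unit disc \cite{Gir84,Bai97,TaoVu10}. Since the eigenvalues of a non-normal matrix are unstable, proofs of this law must control the smallest singular values, and this is where dependence is hardest to handle. Extensions are known for independent pairs of transposed entries \cite{NguORo15}, for unconditional log-concave laws \cite{AdaCha15}, for laws invariant under all permutations of the $p^2$ entries \cite{AdaChaWol16}, and for decaying correlations under a density assumption \cite{AltKru21}. None of them applies to $\Xi$. Its entries are discrete, the same data determine its $k$th row and its $k$th column, and for $p\gg n\log n$ it has more entries than random bits.

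The main contribution of this paper is to show that the circular law holds nevertheless.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\R^p$ whose coordinates are independent and have continuous distribution functions, and let $\Xi$ be their Chatterjee correlation matrix. If $p\to\infty$ and $p\log n/n^2\to0$, then the empirical spectral distribution of
\[
\sqrt{\frac{5n}{2p}}\,(\Xi-I_p)
\]
converges weakly, in probability, to the uniform distribution on the unit disc. In particular, if $p/n\to\gamma>0$, the empirical spectral distribution of $\Xi$ converges to the uniform distribution on the disc of center $1$ and radius $\sqrt{2\gamma/5}$.
\end{theorem}

The conclusion is false for $p\ge n^2$ (see Section~\ref{sec:xi}). We do not treat the window between $n^2/\log n$ and $n^2$.

Our starting point is the idea that Bandeira, Lodhia and Rigollet \cite{BanLodRig17} used for Kendall's matrix: Hoeffding's decomposition \cite{Hoe48} isolates a tractable leading term and leaves a remainder that is small in Frobenius norm. For a symmetric matrix, such a remainder can simply be discarded. For a non-symmetric one, it can move all the eigenvalues. Our second theorem gives a condition under which it does not.

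To state it, let $x_1,\dots,x_p$ be i.i.d.\ elements of a measurable space. A \emph{kernel} is a real measurable function of two such elements, and $\|\cdot\|_q$ is its $L^q$ norm at two independent arguments. For a kernel $g$ we put $g^\top(x,y)=g(y,x)$ and $K_g(x,x')=\E[g(x,x_1)g(x',x_1)]$. The space, the law and the kernels may all depend on $p$.

\begin{theorem}\label{thm:general}
Let $f$ be a kernel and let $A_{kl}=p^{-1/2}f(x_k,x_l)\1\{k\ne l\}$. Assume that there is a kernel $g$ such that the following hold as $p\to\infty$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\|f-g\|_2\to0$, $\|g\|_{24}=O(1)$ and $\|K_g\|_4+\|K_{g^\top}\|_4=o(p^{-1/2})$.
\item $\|K_\zeta\|_2\to0$ for $\zeta=g^2-1$ and for $\zeta=gg^\top$, the products being pointwise.
\item There are events $\Omega_k$, determined by $x_1,\dots,x_k$, with $\p(\bigcap_{k<p}\Omega_k)\to1$ and the following property. For every $\delta>0$ there is $t\in(0,1)$ such that, for $p$ large and all $k<p$, on $\Omega_k$,
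\[
\p\big(|u^\top Mv-y|\le t\,\big|\,x_1,\dots,x_k\big)\le\delta
\]
for all $y\in\R$ and all $M\in\R^{k\times k}$ with $\|M\|_\F=1$. Here $u,v\in\R^k$ are given by $u(j)=f(x_{k+1},x_j)$ and $v(j)=f(x_j,x_{k+1})$.
\end{enumerate}
Then the empirical spectral distribution of $A$ converges weakly, in probability, to the uniform distribution on the unit disc.
\end{theorem}

Condition (A3) involves no rate of convergence, and the proof uses no separate estimate of the least singular value. It follows a random walk on products of singular values, a device due to Sah, Sahasrabudhe and Sawhney \cite{SahSahSaw25} for sparse matrices with independent entries. We run the walk on sums of squared minors, and expose a row and a column together as in \cite{CosTaoVu06}. This allows the row and the column to depend on each other.

\medskip\textsc{Notation:} We write $[n]=\{1,\dots,n\}$, and $x(j)$ for the $j$th coordinate of a vector $x$. The Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_\op$, and $\1$ is also the all-ones vector. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The standard results that we quote are stated in Appendix~\ref{app}.

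\section{Chatterjee's Xi}\label{sec:xi}

Let $(Y_1,Z_1),\dots,(Y_n,Z_n)$ be an i.i.d.\ sample with continuous marginals. Sort the sample by increasing value of $Y$, and let $r_i$ be the rank of the $Z$-value that then stands in position $i$. Chatterjee's coefficient is
\[
\xi(Y,Z)=1-\frac{3}{n^2-1}\sum_{i=1}^{n-1}|r_{i+1}-r_i|\,.
\]
If $Y$ and $Z$ are independent, then $\sqrt n\,\xi(Y,Z)$ is asymptotically normal with mean $0$ and variance $2/5$ \cite{Cha21}. This explains the scaling in Theorem~\ref{thm:main}.

The \textbf{Chatterjee matrix} of $X_1,\dots,X_n$ has entries $\Xi_{kl}=\xi(X(k),X(l))$. It depends only on the ranks. Let $\sigma_k(a)$ be the rank of $X_a(k)$ among $X_1(k),\dots,X_n(k)$. Under the assumptions of Theorem~\ref{thm:main}, $\sigma_1,\dots,\sigma_p$ are independent uniform permutations of $[n]$.

Let $\cE$ be the set of unordered pairs $ab$ of distinct elements of $[n]$, and give $\R^\cE$ its standard inner product. A permutation $\sigma$ acts on $W\in\R^\cE$ by $(W\circ\sigma)(ab)=W(\sigma(a)\sigma(b))$. Define
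\[
P(ab)=\1\{|a-b|=1\}\,,\qquad \varphi(ab)=\frac{|a-b|}{n}\,,\qquad P_\sigma=P\circ\sigma\,.
\]
Thus $P_\sigma$ is the indicator of the path that visits the observations in order of rank, and
\begin{equation}\label{eq:inner}
\Xi_{kl}=1-\frac{3n}{n^2-1}\,\langle P_{\sigma_k},\varphi\circ\sigma_l\rangle\,.
\end{equation}
Hence $\Xi$ has rank at most $\binom n2+1\le n^2/2$. When $p\ge n^2$, at least half of its eigenvalues coincide, so the circular law fails.

The diagonal entries of $\Xi$ all equal $1-3/(n+1)$. The matrix of Theorem~\ref{thm:main} therefore differs by $o(1)I_p$ from the matrix $A$ of Theorem~\ref{thm:general} with $x_k=\sigma_k$ and
\begin{equation}\label{eq:f}
f(\sigma,\tau)=\sqrt{\frac{5n}2}\,\Big(1-\frac{3n}{n^2-1}\langle P_\sigma,\varphi\circ\tau\rangle\Big)\,.
\end{equation}
It remains to check (A1)--(A3) for this kernel. The last condition rests on the different ways in which $f$ depends on its two arguments. Exchanging two neighboring ranks typically changes $f$ by an amount of order $n^{-1/2}$ in the first argument, but only by $O(n^{-3/2})$ in the second. Such exchanges randomize a row of $\Xi$ and leave the corresponding column almost fixed.

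\section{Proof of Theorem~\ref{thm:main}}

Throughout this section $n$ is large. Let $R:\R^\cE\to\R^n$ be the row-sum map, $(RW)(a)=\sum_{b\ne a}W(ab)$, and let $\Pi$ be the orthogonal projection onto $V=\ker R$. Since $RR^\top=(n-2)I_n+\1\1^\top$, the space $V$ has dimension $N=n(n-3)/2$, and
\begin{equation}\label{eq:proj}
\|W-\Pi W\|^2\le\frac{\|RW\|^2}{n-2}\,.
\end{equation}
In particular $\|P-\Pi P\|=O(1)$ and $\|\Pi P\|^2=n+O(1)$.

We use Hoeffding's decomposition of $\varphi$, in its finite-population form:
\[
\varphi(ab)=\varphi_0+\varphi_1(a)+\varphi_1(b)+\varphi_2(ab)\,,\qquad \sum_a\varphi_1(a)=0\,,\qquad \varphi_2=\Pi\varphi\,.
\]
Here $\varphi_0=(n+1)/(3n)$. Up to uniform errors $O(1/n)$, this is the decomposition on $[0,1]^2$
\begin{equation}\label{eq:cont}
|x-y|=\tfrac13+h_1(x)+h_1(y)+h(x,y)
\end{equation}
evaluated at $x=a/n$ and $y=b/n$, where
\begin{gather*}
h_1(x)=x^2-x+\tfrac16\,,\qquad h(x,y)=\sum_{m\ge1}\kappa_m\psi_m(x)\psi_m(y)\,,\\
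\kappa_m=-\frac2{\pi^2m^2}\,,\qquad \psi_m(x)=\sqrt2\cos(\pi mx)\,.
\end{gather*}
So $\varphi_1$ and $\varphi_2$ are uniformly bounded, and $\|\varphi_2\|^2/N\to\sum_m\kappa_m^2=2/45$.

Every vertex of a path has degree two, except for the endpoints. The linear part of $\varphi$ therefore almost cancels in \eqref{eq:f}. Writing $\Phi_\tau=\varphi_2\circ\tau$, we get
\begin{equation}\label{eq:hoeff}
f(\sigma,\tau)=g(\sigma,\tau)+\frac{c_n}{\sqrt n}\Big(\varphi_1\big(\tau\sigma^{-1}(1)\big)+\varphi_1\big(\tau\sigma^{-1}(n)\big)\Big)\,,
\end{equation}
where
\[
g(\sigma,\tau)=-\frac{c_n}{\sqrt n}\langle P_\sigma,\Phi_\tau\rangle\,,\qquad c_n=\sqrt{\frac52}\,\frac{3n^2}{n^2-1}\to\sqrt{\frac{45}2}\,.
\]
Second moments of such expressions are given by the following lemma.

\begin{lemma}\label{lem:second}
Let $\tau$ be a uniform permutation.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $W_1,\dots,W_4\in V$,
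\[
\E\big[\langle W_1,W_2\circ\tau\rangle\langle W_3,W_4\circ\tau\rangle\big]=\frac{\langle W_1,W_3\rangle\langle W_2,W_4\rangle}{N}\,.
\]
\item For $W\in V$ and distinct $e,e'\in\cE$,
\[
\big|\E[(W\circ\tau)(e)\,(W\circ\tau)(e')]\big|\le\frac{\|W\|^2}{(n-2)|\cE|}\,.
\]
\item If the law of a random $\Delta\in\R^\cE$ is invariant under permutations, then for $W\in\R^\cE$ and any $e\in\cE$,
\[
\E\langle W,\Delta\rangle^2\le4\,\E[\Delta(e)^2]\,\big(\|W\|^2+\|RW\|^2+\langle W,\1\rangle^2\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix indexed by $\cE$ whose $(e,e')$ entry is $\alpha_{|e\cap e'|}$ equals
\[
(\alpha_2-2\alpha_1+\alpha_0)I+(\alpha_1-\alpha_0)R^\top R+\alpha_0\1\1^\top .
\]
Applied to $\E[\Delta\Delta^\top]$, this gives (iii). The matrix $\E[(W_2\circ\tau)(W_4\circ\tau)^\top]$ has the same form, so it is scalar on $V$. It vanishes on $V^\perp$ and has trace $\langle W_2,W_4\rangle$, which gives (i). If $W_2=W_4=W$, then $\alpha_2=\|W\|^2/|\cE|$, and $RW=0$ gives $\alpha_2+(n-2)\alpha_1=0$ and $2\alpha_1+(n-3)\alpha_0=0$. This proves (ii).
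\end{proof}

\begin{proposition}\label{prop:moments}
For independent uniform permutations $\sigma$ and $\sigma'$,
\begin{equation}\label{eq:fourth}
\E\langle\Pi P_\sigma,\Pi P_{\sigma'}\rangle^4=O(1)\,,\qquad \E\langle\Phi_\sigma,\Phi_{\sigma'}\rangle^4=O(n^4)\,.
\end{equation}
Moreover, if $p=o(n^2)$, the kernels $f$ and $g$ satisfy \textup{(A1)} and \textup{(A2)}.
\end{proposition}

\begin{proof}
Any $m\le4$ given pairs all belong to the path $P_\sigma$ with probability at most $2^m(n-m)!/n!$. The number $\langle P_\sigma,P_{\sigma'}\rangle$ of common edges therefore has bounded fourth moment. Projecting changes it by $O(1)$, which gives the first bound.

For the second, let $\chi_r(a)=\1\{a\le r\}-r/n$ and $W_r(ab)=\chi_r(a)\chi_r(b)$. Since $|a-b|=\sum_{r=1}^n(\chi_r(a)-\chi_r(b))^2$, we have $\varphi_2=-\frac2n\sum_r\Pi W_r$. The row sums of $W_r$ are $-\chi_r(a)^2$, so by \eqref{eq:proj},
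\[
\langle\Pi W_r\circ\sigma,\Pi W_{r'}\circ\sigma'\rangle=\frac12\Big(\sum_a\chi_r(\sigma(a))\chi_{r'}(\sigma'(a))\Big)^2+O(n)\,.
\]
By Lemma~\ref{lem:maurey}, the right side has $L^4$ norm $O(n)$. Minkowski's inequality completes the proof of \eqref{eq:fourth}.

By \eqref{eq:hoeff}, $|f-g|\le Cn^{-1/2}$. The kernel $g$ is a centered function of $\tau\sigma^{-1}$, and a transposition changes it by at most $Cn^{-1/2}$. All its moments are therefore bounded, by Lemma~\ref{lem:maurey}. Lemma~\ref{lem:second}(i) gives
\[
K_g(\sigma,\sigma')=\frac{c_n^2\|\varphi_2\|^2}{nN}\langle\Pi P_\sigma,\Pi P_{\sigma'}\rangle\,,\qquad
K_{g^\top}(\sigma,\sigma')=\frac{c_n^2\|\Pi P\|^2}{nN}\langle\Phi_\sigma,\Phi_{\sigma'}\rangle\,.
\]
By \eqref{eq:fourth}, both have $L^4$ norm $O(1/n)=o(p^{-1/2})$. This proves (A1).

The same lemma gives
\[
\E g^2=\frac{c_n^2\|\Pi P\|^2\|\varphi_2\|^2}{nN}\to1\,,\qquad \E[gg^\top]=\frac{c_n^2\langle P,\varphi_2\rangle^2}{nN}=O(1/n)\,.
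\]
Each kernel $\zeta$ in (A2) thus has the form $F(\tau\sigma^{-1})$, with $\E F\to0$ and $\E F^2=O(1)$. A fixed transposition reverses the sign of a permutation and changes $F$ by $O(n^{-1/2})$ in $L^1$, so $\E[F\sgn]\to0$ as well.

We now use the quasirandomness argument of Gowers \cite{Gow08}. The quantity $\|K_\zeta\|_2^2$ is the sum of the fourth powers of the singular values of convolution by $F$, and the sum of their squares is $\E F^2$. Apart from the trivial and sign representations, every irreducible representation of the symmetric group has dimension at least $n-1$. The corresponding singular values have at least that multiplicity, so their squares are at most $\E F^2/(n-1)$. Hence
\[
\|K_\zeta\|_2^2\le(\E F)^4+(\E[F\sgn])^4+\frac{(\E F^2)^2}{n-1}\to0\,.\qedhere
\]
\end{proof}

We turn to (A3), and assume from now on that $p\log n=o(n^2)$. Then
\[
\Lambda=\sqrt{p\log n}\qquad\text{and}\qquad \mu=\frac pn+\log n
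\]
are both $o(n)$. For $w\in\R^k$ put
\[
P_w=\sum_{j\le k}w(j)P_{\sigma_j}\,,\qquad \Phi_w=\sum_{j\le k}w(j)\Phi_{\sigma_j}\,,\qquad L_w(a)=\sum_{j\le k}w(j)\varphi_1(\sigma_j(a))\,.
\]
Let $\Omega_k$ be the event that the following hold, for suitable fixed $c$ and $C$ and for all unit vectors $w\in\R^k$:
\begin{enumerate}[label=(G\arabic*)]
\item $cn^2\le\|\Phi_w\|^2\le Cn^2$ and $\|\Pi P_w\|^2\ge cn$;
\item $\sum_{e\in\cS}\Phi_w(e)^2\le C(p+\Lambda|\cS|)$ for all $\cS\subset\cE$, and $\sum_aL_w(a)^2\le Cn^2$;
\item no pair is an edge, and no point is an endpoint, of more than $C\mu$ of the paths $P_{\sigma_1},\dots,P_{\sigma_k}$.
\end{enumerate}

\begin{lemma}\label{lem:good}
We have $\Omega_p\subset\Omega_k$ for $k\le p$, and $\p(\Omega_p)\to1$.
\end{lemma}

\begin{proof}
The inclusion follows by padding $w$ with zeros.

By Lemma~\ref{lem:second}(i), the vectors $Y_j=\sqrt N\,\Phi_{\sigma_j}/\|\varphi_2\|$ are isotropic in $V$, and they have norm $\sqrt N$. Given $\sigma_j$, the variables $\langle Y_j,Y_l\rangle^2/N$, $l\ne j$, are i.i.d.\ with mean $1$, and their variance is bounded by \eqref{eq:fourth}. Their sum has mean $p-1$ and variance $O(p)$, so its maximum over $j$ has expectation $O(p)$. By Theorem~\ref{thm:gram}, the Gram matrix of the $Y_j/\sqrt N$ is within $O(\sqrt{p\log p}/n)=o(1)$ of $I_p$ in expected operator norm. The same argument applies to the vectors $\Pi P_{\sigma_j}$. This gives (G1).

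Let $\Gamma(e,e')=\sum_{j\le p}\Phi_{\sigma_j}(e)\Phi_{\sigma_j}(e')$. Its diagonal entries are $O(p)$. By Lemma~\ref{lem:second}(ii), its other entries have mean $O(p/n)=O(\Lambda)$. By Hoeffding's inequality and a union bound, they are all $O(\Lambda)$ with probability tending to one. The supremum over $w$ of $\sum_{e\in\cS}\Phi_w(e)^2$ is the operator norm of the $\cS\times\cS$ block of $\Gamma$, and this is at most its largest absolute row sum. The same argument with $\varphi_1$ gives $\sum_aL_w(a)^2\le C(p+n\Lambda)\le Cn^2$. This proves (G2).

Each count in (G3) is binomial with parameters $p$ and $2/n$, so (G3) follows from Chernoff's bound.
\end{proof}

For the rest of this section, fix $k<p$ and $\sigma_1,\dots,\sigma_k$ in $\Omega_k$. All probabilities refer to the uniform permutation $\sigma=\sigma_{k+1}$, and $u,v$ are as in (A3). The terms $o(1)$ may depend on the fixed number $t$, but they are uniform in all other choices. We first treat linear functions of the column $v$.

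\begin{lemma}\label{lem:linear}
Fix $t>0$. Let $w\in\R^k$ be a unit vector, and let $(a_1,\dots,a_4)$ and $(r_1,\dots,r_4)$ be two quadruples of distinct elements of $[n]$. Then
\[
\p\big(|w^\top v|\le t\,\big|\,\sigma(a_i)=r_i\text{ for }i\le4\big)\le C\sqrt t+o(1)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f},
\[
w^\top v=-\frac{c_n}{\sqrt n}\langle Z,\varphi\circ\sigma\rangle\,,\qquad Z=\sum_jw(j)\Big(P_{\sigma_j}-\frac2n\1\Big)\,.
\]
We have $\langle Z,\1\rangle=0$, and $\|Z\|^2\ge cn$ by (G1). The row sum of $P_{\sigma_j}-\frac2n\1$ at $a$ is $2/n-1$ if $a$ is an endpoint of the path, and $2/n$ otherwise. So (G3) and the Cauchy-Schwarz inequality give
\[
\|RZ\|^2\le C\mu\,,\qquad \max_a\sum_{b\ne a}Z(ab)^2\le C\mu\,.
\]
Let $\cB=[n]\setminus\{a_1,\dots,a_4\}$, and let $Z'$ be the restriction of $Z$ to pairs in $\cB$. The preceding bounds imply
\begin{equation}\label{eq:Z}
\|Z'\|^2\ge cn\,,\qquad \|RZ'\|^2+\langle Z',\1\rangle^2+\max_a\sum_bZ'(ab)^2\le C\mu\,.
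\end{equation}

Under the conditional law, the ranks $\sigma(b)$, $b\in\cB$, are exchangeable. Exchangeable variables $Y_b$ bounded by $1$ satisfy $\E(\sum_bz_bY_b)^2\le2\sum_bz_b^2+(\sum_bz_b)^2$. Hence the pairs that meet $\{a_1,\dots,a_4\}$ contribute to $\langle Z,\varphi\circ\sigma\rangle$ a term of second moment $O(\mu)$.

Generate $\sigma$ on $\cB$ by drawing i.i.d.\ uniform variables $U_b\in[0,1]$ and assigning the remaining ranks in their order. The array $\Delta(ab)=(\varphi\circ\sigma)(ab)-|U_a-U_b|$ is invariant in law under permutations of $\cB$, and $\E\Delta(ab)^2\le C/n$. Lemma~\ref{lem:second}(iii), applied on $\cB$, gives $\E\langle Z',\Delta\rangle^2\le C(\|Z'\|^2+\mu)/n$.

Now expand $|U_a-U_b|$ by Hoeffding's decomposition \eqref{eq:cont}. By \eqref{eq:Z}, its constant and linear parts contribute a term of second moment $O(\mu)$. Since $\mu=o(n)$, we have shown that $\langle Z,\varphi\circ\sigma\rangle$ differs by $o(\|Z'\|)$ in $L^2$ from
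\[
Q=\sum_{ab\subset\cB}Z'(ab)\sum_{m\ge1}\kappa_m\psi_m(U_a)\psi_m(U_b)\,.
\]

Replace the sequences $(\psi_m(U_a))_m$ by independent standard Gaussian sequences, one $a$ at a time, as in \cite{MosODoOle10}. Call the result $Q'$. The form $Q$ is affine in each sequence, and a replacement preserves means and covariances. Since $\sum_m|\kappa_m|<\infty$, at every stage the terms involving $a$ have $L^3$ norm at most $C(\sum_bZ'(ab)^2)^{1/2}$. Taylor's formula and \eqref{eq:Z} give, for smooth bounded $F$,
\[
\Big|\E F\Big(\frac{Q}{\|Z'\|}\Big)-\E F\Big(\frac{Q'}{\|Z'\|}\Big)\Big|\le C\|F'''\|_\infty\sqrt{\mu/n}\to0\,.
\]
Finally, $Q'$ is a Gaussian quadratic form of variance $\frac2{45}\|Z'\|^2$, and $\|Z'\|^2\ge cn$. The claim follows from Lemma~\ref{lem:smallball}(ii).
\end{proof}

\begin{proposition}\label{prop:bilinear}
Fix $t\in(0,1)$. For all $y\in\R$ and all $M\in\R^{k\times k}$ with $\|M\|_\F=1$,
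\[
\p\big(|u^\top Mv-y|\le t\big)\le Ct^{1/3}+o(1)\,.
\]
\end{proposition}

\begin{proof}
Group the ranks into blocks $\{4i-3,\dots,4i\}$, for $i\le\lfloor n/4\rfloor$. The \emph{contents} of block $i$ are the points $a_1,\dots,a_4$ to which $\sigma$ gives these ranks, in this order. Put $\eps_i=1$ if $a_2<a_3$ and $\eps_i=-1$ otherwise. Let $\cG$ be the $\sigma$-field that records $\sigma$ up to the exchange of $a_2$ and $a_3$ in any of the blocks. Given $\cG$, the $\eps_i$ are independent uniform signs.

An exchange replaces the edges $a_1a_2$ and $a_3a_4$ of $P_\sigma$ by $a_1a_3$ and $a_2a_4$, and it leaves the endpoints in place. Also, each $|\sigma(a)-\sigma(b)|$ is an affine function of the signs. Indeed, the order of $\sigma(a)$ and $\sigma(b)$ does not depend on the signs unless $a$ and $b$ are exchanged with each other, and in that case the distance is always $1$. Therefore
\[
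u=u_0+\sum_i\eps_iu_i\,,\qquad v=v_0+\sum_i\eps_iv_i\,,
\]
where all the vectors $u_i$ and $v_i$ are $\cG$-measurable, and for $i\ge1$,
\begin{equation}\label{eq:ui}
\eps_iu_i(j)=-\frac{c_n}{2\sqrt n}\Big(\Phi_{\sigma_j}(a_1a_2)+\Phi_{\sigma_j}(a_3a_4)-\Phi_{\sigma_j}(a_1a_3)-\Phi_{\sigma_j}(a_2a_4)\Big)\,.
\end{equation}
At most four edges of $P_{\sigma_j}$ meet $\{a_2,a_3\}$, so $|v_i(j)|\le Cn^{-3/2}$ and
\begin{equation}\label{eq:vi}
\sum_{i\ge1}\|v_i\|^2\le Cp/n^2=o(1)\,.
\end{equation}
For $i\ge1$ put $m_i=\|M^\top u_i\|$ and $y_i=u_i^\top Mv_0$.

\emph{Step 1: reduction to a sum of signs.} By \eqref{eq:hoeff}, for $w\in\R^k$,
\[
w^\top u=-\frac{c_n}{\sqrt n}\Big(\langle P_\sigma,\Phi_w\rangle-L_w(\sigma^{-1}(1))-L_w(\sigma^{-1}(n))\Big)\,.
\]
Lemma~\ref{lem:second}(i), (G1) and (G2) give $\E(w^\top u)^2\le C\|w\|^2$. Summing over the columns of $M$, we get
\begin{equation}\label{eq:Mu}
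\E\|M^\top u_0\|^2+\sum_i\E m_i^2=\E\|M^\top u\|^2\le C\,.
\end{equation}
Now expand $u^\top Mv=y_0+\sum_i\eps_iy_i+\rho$, where $y_0$ is $\cG$-measurable and
\[
\rho=\sum_i\eps_i\,u_0^\top Mv_i+\sum_{i\ne i'}\eps_i\eps_{i'}\,u_i^\top Mv_{i'}\,.
\]
By orthogonality, \eqref{eq:vi} and \eqref{eq:Mu}, we have $\E\rho^2=o(1)$.

\emph{Step 2: many blocks contribute.} Let $T_i=\min(m_i^2,t^2)$ and $T=\sum_iT_i$. We claim that, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:T}
\p(T\le c_0)\le Ct^2+o(1)\,.
\end{equation}
Let $\Psi(e)\in\R^k$ list the values $\Phi_w(e)$ as $w$ runs over the columns of $M$. By (G1), $cn^2\le\sum_e\|\Psi(e)\|^2\le Cn^2$. By \eqref{eq:ui}, $m_i$ equals $c_n/(2\sqrt n)$ times the norm of a signed sum of four values of $\Psi$. Lemma~\ref{lem:second}(ii) shows that the cross terms are negligible in expectation, so $\E m_i^2\ge c/n$.

The set $\cS=\{e:\|\Psi(e)\|^2>nt^2/(4c_n^2)\}$ has at most $Cn/t^2$ elements. If $m_i>t$, the largest of the four values of $\Psi$ is taken at a pair in $\cS$. Each of the four pairs is uniform on $\cE$, so (G2) gives
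\[
\E\big[m_i^2\1\{m_i>t\}\big]\le\frac C{n^3}\sum_{e\in\cS}\|\Psi(e)\|^2\le\frac{C(p+n\Lambda/t^2)}{n^3}=o(1/n)\,.
\]
Together with \eqref{eq:Mu}, this yields $2c_0\le\E T\le C$.

The variable $T_i\in[0,t^2]$ depends only on the contents of block $i$. The joint law of the contents of two blocks has density at most $1+C/n$ with respect to the product of its marginals. Hence $\Var T\le t^2\,\E T+C(\E T)^2/n$, and \eqref{eq:T} follows from Chebyshev's inequality.

\emph{Step 3: from $m_i$ to $y_i$.} Let $t_1=t^{2/3}$, and call block $i$ \emph{bad} if $|y_i|<t_1m_i$. Condition on the contents of block $i$. If $m_i>0$, the unit vector $w=\eps_iM^\top u_i/m_i$ is then fixed, and $|y_i|/m_i=|w^\top v_0|$. The variable $w^\top(v-v_0)=\sum_{i'}\eps_{i'}w^\top v_{i'}$ has conditional second moment $o(1)$, by \eqref{eq:vi} and because only one sign has been fixed. By Lemma~\ref{lem:linear}, block $i$ is bad with conditional probability at most $C\sqrt{t_1}+o(1)$. Thus
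\[
\E\sum_{i\text{ bad}}T_i\le Ct^{1/3}+o(1)\,.
\]
If $i$ is not bad, then $\min(y_i^2,t^2)\ge t_1^2T_i$. By \eqref{eq:T} and Markov's inequality, the $\cG$-measurable event
\[
\sum_i\min(y_i^2,t^2)\ge c_0t_1^2/2
\]
has probability at least $1-Ct^{1/3}-o(1)$. On this event, Lemma~\ref{lem:smallball}(i) gives
\[
\p\Big(\Big|y_0+\sum_i\eps_iy_i-y\Big|\le2t\ \Big|\ \cG\Big)\le\frac{Ct}{t_1}=Ct^{1/3}\,.
\]
Since $\p(|\rho|>t)=o(1)$, the proposition follows.
\end{proof}

Lemma~\ref{lem:good} and Proposition~\ref{prop:bilinear} give (A3), and Proposition~\ref{prop:moments} gives (A1) and (A2). Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:general}}

The logarithmic potential of the uniform distribution on the unit disc is
\[
U(z)=\begin{cases}(|z|^2-1)/2\,,&|z|\le1\,,\\ \log|z|\,,&|z|>1\,.\end{cases}
\]
For a kernel $\zeta$, let $T_\zeta$ be the integral operator that it defines on $L^2$. We will use that
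\begin{equation}\label{eq:schatten}
\|T_\zeta\|_\op^4\le\Tr(T_\zeta T_\zeta^*)^2=\|K_\zeta\|_2^2=\|K_{\zeta^\top}\|_2^2\,.
\end{equation}
In particular (A2) implies $\E g^2\to1$, so $\E\|A\|_\F^2/p\to1$. By Theorem~\ref{thm:girko}, it is enough to prove that, for every $z\in\C$,
\begin{equation}\label{eq:goal}
\frac1p\log|\det(A-zI_p)|\to U(z)\quad\text{in probability.}
\end{equation}

We first find the limiting distribution of the singular values. As in \cite{BaiZho08}, this reduces to the concentration of quadratic forms, which we obtain from another Hoeffding decomposition.

\begin{lemma}\label{lem:quad}
Assume \textup{(A1)} and \textup{(A2)}. Let $G$ be a complex $(p-1)\times(p-1)$ matrix that depends only on $x_1,\dots,x_{p-1}$ and satisfies $\|G\|_\op\le1$. Let $(a,b)$ be one of $(g,g)$, $(g^\top,g^\top)$, $(g,g^\top)$, $(g^\top,g)$. Put $\omega=1$ in the first two cases and $\omega=0$ in the last two. Then
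\[
\frac1p\sum_{j,l<p}G_{jl}\,a(x_p,x_j)\,b(x_p,x_l)-\frac\omega p\Tr G\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
With $\zeta=ab-\omega$, the diagonal terms and the trace together give $p^{-1}\sum_jG_{jj}\zeta(x_p,x_j)$. The second moment of this sum is at most
\[
\frac1{p^2}\sum_{j,l}\E|K_{\zeta^\top}(x_j,x_l)|\le\frac{\|\zeta\|_2^2}p+\|K_{\zeta^\top}\|_2\to0\,.
\]

Given $x_1,\dots,x_{p-1}$, the sum of the off-diagonal terms has second moment at most $p^{-2}\|G\|_\F^2\|T_H\|_\op\le p^{-1}\|T_H\|_\op$, where
\[
H(x,x')=\sum_{j\ne l}a(x,x_j)a(x',x_j)\,b(x,x_l)b(x',x_l)\,.
\]
It suffices to show that $\|T_H\|_\op/p\to0$ in probability. Write
\[
a(x,x_j)a(x',x_j)=K_a(x,x')+\alpha_j(x,x')\,,\qquad b(x,x_l)b(x',x_l)=K_b(x,x')+\beta_l(x,x')\,.
\]
Hoeffding's decomposition of $H$ in the variables $x_j$ is $H=H_0+H_1+H_2$, with
\begin{gather*}
H_0=(p-1)(p-2)K_aK_b\,,\qquad H_1=(p-2)\sum_j(K_a\beta_j+K_b\alpha_j)\,,\\
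H_2=\sum_{j\ne l}\alpha_j\beta_l\,.
\end{gather*}
By (A1), $\|H_0\|_2\le p^2\|K_a\|_4\|K_b\|_4=o(p)$. By orthogonality,
\[
\E\|H_1\|_2^2\le Cp^3\big(\|K_a\|_4^2+\|K_b\|_4^2\big)\|g\|_8^4=o(p^2)\,.
\]
These Hilbert-Schmidt norms bound the corresponding operator norms.

For the symmetric kernel $H_2$ we use a fourth moment:
\[
\E\Tr T_{H_2}^4=\sum_{j_1\ne l_1,\dots,j_4\ne l_4}\E\prod_{i=1}^4\alpha_{j_i}(y_i,y_{i+1})\,\beta_{l_i}(y_i,y_{i+1})\,,
\]
where $y_1,\dots,y_4$ are new independent copies of $x_1$ and $y_5=y_1$. A term vanishes unless each index in it occurs at least twice. The terms with at most three distinct indices contribute $O(p^3)$.

In each of the remaining $O(p^4)$ terms, four indices occur exactly twice, each on two different edges of the cycle $y_1y_2y_3y_4$. Given the $y_i$, the expectation is a product of four covariances of the form
\[
\operatorname{Cov}_{x_1}\big(a'(y_i,x_1)a'(y_{i+1},x_1)\,,\ b'(y_{i'},x_1)b'(y_{i'+1},x_1)\big)\,,
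\]
with $i\ne i'$ and $a',b'\in\{g,g^\top\}$. Each of these is bounded in $L^6$, because $\|g\|_{24}=O(1)$. Each also tends to zero in $L^2$. To see this, let $y$ be an endpoint of edge $i$ that is not on edge $i'$. The covariance equals $(T_{a'}W)(y)$ minus a product of values of $K_{a'}$ and $K_{b'}$, where $W$ is a product of three values of $g$ that do not involve $y$. Both terms tend to zero in $L^2$, by (A1) and \eqref{eq:schatten}. H\"older's inequality now gives $\E\Tr T_{H_2}^4=o(p^4)$.
\end{proof}

\begin{proposition}\label{prop:sing}
Assume \textup{(A1)} and \textup{(A2)}. For every $z\in\C$, the empirical distribution of the singular values of $A-zI_p$ converges weakly, in probability, to a deterministic probability measure $\nu_z$ with
\[
\int s^2\,d\nu_z(s)\le1+|z|^2\,,\qquad \int\log s\,d\nu_z(s)=U(z)\,.
\]
\end{proposition}

\begin{proof}
Replacing $f$ by $g$ changes $A$ by a matrix of expected squared Frobenius norm $o(p)$. By Lemma~\ref{lem:mirsky}, we may therefore assume that $f=g$.

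Let $B=A-zI_p$ have singular values $s_1,\dots,s_p$. For $\eta>0$ put
\[
G=\begin{pmatrix}-\ii\eta I_p&B\\B^*&-\ii\eta I_p\end{pmatrix}^{-1},\qquad \beta_p=\frac1p\sum_{k=1}^p\frac{\eta}{s_k^2+\eta^2}\,.
\]
Both diagonal blocks of $G$ have trace $\ii p\beta_p$. Define $G'$ in the same way after deleting the last row and column of $B$, and denote its blocks by $G'_{11},\dots,G'_{22}$. By interlacing, this deletion changes the two traces by $O(1/\eta)$.

Let $u,v$ be as in (A3) with $k=p-1$. By the Schur complement formula, the $2\times2$ submatrix of $G$ with indices $p$ and $2p$ is the inverse of
\[
-\begin{pmatrix}\ii\eta&z\\\bar z&\ii\eta\end{pmatrix}-\frac1p\begin{pmatrix}u^\top G'_{22}u&u^\top G'_{21}v\\v^\top G'_{12}u&v^\top G'_{11}v\end{pmatrix}.
\]
By Lemma~\ref{lem:quad}, the second matrix, with its factor $1/p$, differs from $\ii\beta_pI_2$ by a term that tends to zero in probability. The inverses before and after this substitution have norm at most $1/\eta$. By exchangeability we may average over the deleted index, and we obtain
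\[
\beta_p-\frac{\eta+\beta_p}{(\eta+\beta_p)^2+|z|^2}\to0\quad\text{in }L^1\,.
\]
The limiting equation can be written
\begin{equation}\label{eq:beta}
(\eta+\beta)^2+|z|^2=1+\eta/\beta\,.
\end{equation}
By monotonicity it has a unique positive solution $\beta=\beta(\eta)$. Since $\beta_p\in[0,1/\eta]$, we conclude that $\beta_p\to\beta(\eta)$ in probability.

We also have $\E\|B\|_\F^2/p\to1+|z|^2$, which gives tightness. The limit $\nu_z$ thus exists, satisfies the second moment bound, and is determined by $\int\eta(s^2+\eta^2)^{-1}d\nu_z(s)=\beta(\eta)$. Next,
\[
\frac12\int\log(s^2+\eta^2)\,d\nu_z(s)=\frac12\log\big((\eta+\beta)^2+|z|^2\big)-\frac{\beta^2}2\,.
\]
Indeed, both sides have derivative $\beta$ in $\eta$, and both are $\log\eta+o(1)$ as $\eta\to\infty$. As $\eta\to0$, \eqref{eq:beta} gives $\beta^2\to\max(1-|z|^2,0)$, so the right side tends to $U(z)$. Monotone convergence completes the proof.
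\end{proof}

The left side of \eqref{eq:goal} is at most $p^{-1}\sum_k\log\max(s_k,\eta)$ for every $\eta>0$. By Proposition~\ref{prop:sing} and the bound on $\|A\|_\F$, this converges in probability to $\int\log\max(s,\eta)\,d\nu_z(s)$. Letting $\eta\to0$ gives the upper bound in \eqref{eq:goal}.

For the lower bound, fix $\delta>0$ and take $t$ from (A3). Let $B_k$ be the top-left $k\times k$ block of $A-zI_p$. For $0\le j\le k$ define
\[
D_k(j)=\Big(\sum_{|I|=|J|=k-j}|\det B_k[I,J]|^2\Big)^{1/2},
\]
where $I,J\subset[k]$. Then $D_k(0)=|\det B_k|$. By the Cauchy-Binet formula, $D_k(j)$ is at least the product of the $k-j$ largest singular values of $B_k$. The next lemma shows that, when a row and a column are added, $j$ can always be raised at no cost and can usually be lowered at a small cost.

\begin{lemma}\label{lem:step}
We always have $D_{k+1}(j+1)\ge D_k(j)$. If $j\ge1$ and $p$ is large, then on $\Omega_k$, with conditional probability at least $1-2\delta$ given $x_1,\dots,x_k$,
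\begin{equation}\label{eq:down}
D_{k+1}(j-1)\ge\frac{tj}{2p}\,D_k(j)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because every minor of $B_k$ is a minor of $B_{k+1}$.

For the second, let $I,J\subset[k]$ have size $k-j+1$. Adding the index $k+1$ to both sets gives the minor
\[
\Delta_{IJ}=-z\det B_k[I,J]-\frac1p\,u^\top M_{IJ}v\,,
\]
where $M_{IJ}$ is $\adj(B_k[I,J])$ extended by zeros. Each minor of $B_k$ of size $k-j$ appears, up to sign, in exactly $j^2$ of the matrices $M_{IJ}$. Hence
\[
\sum_{I,J}\|M_{IJ}\|_\F^2=j^2D_k(j)^2\,.
\]
Apply (A3) to the real or the imaginary part of $M_{IJ}$, whichever has the larger norm. It shows that $|\Delta_{IJ}|<t\|M_{IJ}\|_\F/(\sqrt2\,p)$ has conditional probability at most $\delta$. By Markov's inequality, with conditional probability at least $1-2\delta$, the pairs $(I,J)$ for which this happens carry at most half of the last sum. In that case
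\[
D_{k+1}(j-1)^2\ge\sum_{I,J}|\Delta_{IJ}|^2\ge\frac{t^2j^2}{4p^2}\,D_k(j)^2\,.\qedhere
\]
\end{proof}

Fix $\eps\in(0,1/20)$, and put $\ell=4\lceil\eps p\rceil$ and $k_0=p-\ell$. We define a walk $(j_k)_{k_0\le k\le p}$ with $j_{k_0}=\ell/2$ as follows.
\begin{itemize}
\item If $j_k\le(p-k)/2$, set $j_{k+1}=j_k+1$.
\item If $j_k>(p-k)/2$, call step $k$ an \emph{attempt}. If \eqref{eq:down} holds with $j=j_k$, set $j_{k+1}=j_k-1$. Otherwise the attempt \emph{fails}, and $j_{k+1}=j_k+1$.
\end{itemize}
Each $j_k$ is determined by $x_1,\dots,x_k$ and lies in $[0,k]$. The final value $j_p$ is even, because $\ell$ and $\ell/2$ are even. The first rule keeps the walk away from small values of $j$, where \eqref{eq:down} is costly, until the last steps.

We claim that
\begin{equation}\label{eq:walk}
\p(j_p\ne0)\le C\sqrt\delta+o(1)\,.
\end{equation}
The excess $j_k-(p-k)/2$ starts at $0$. It increases by $3/2$ at an upward step and decreases by $1/2$ at a downward step. Consider the last step that is not an attempt; after it the excess is at most $3/2$. Suppose that $m$ steps follow it and that $F$ of them fail. Then $j_p\le3/2+2F-m/2$. So $j_p\ge2$ forces $m\ge1$ and $F\ge(m+1)/4$.

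By Lemma~\ref{lem:step} and successive conditioning, the probability that all $\Omega_k$ hold and that the attempts at $F$ prescribed steps all fail is at most $(2\delta)^F$. For small $\delta$, a union bound gives
\[
\p(j_p\ne0)\le o(1)+\sum_{m\ge1}2^m(2\delta)^{(m+1)/4}\,,
\]
which proves \eqref{eq:walk}.

An upward step does not decrease $D_k(j_k)$. A downward step at time $k$ multiplies it by at least $t(p-k)/(4p)$, a number less than one. Hence, on the event $j_p=0$,
\begin{equation}\label{eq:chain}
|\det(A-zI_p)|\ge D_{k_0}(\ell/2)\prod_{m=1}^{\ell}\frac{tm}{4p}\ge D_{k_0}(\ell/2)\Big(\frac{t\ell}{4ep}\Big)^{\ell}.
\end{equation}

It remains to bound the starting value. Conditions (A1) and (A2) still hold with $k_0$ in place of $p$, and $k_0/p\to\theta=1-4\eps$. After rescaling, Proposition~\ref{prop:sing} shows that the empirical distribution of the singular values $s_i$ of $B_{k_0}$ converges in probability to a measure $\nu$ with
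\[
\int s^2\,d\nu(s)\le1+|z|^2\,,\qquad \int\log s\,d\nu(s)=\tfrac12\log\theta+U(z/\sqrt\theta)\,.
\]
In particular $\nu$ has no atom at $0$. Choose $\eta\in(0,1)$ with $\nu([0,\eta])<\eps$, and put $C_z=2\sqrt{1+|z|^2}$. With probability tending to one, fewer than $\ell/2$ of the $s_i$ are below $\eta$, and the $\ell/2$ smallest are at most $C_z$. On this event,
\[
D_{k_0}(\ell/2)\ge C_z^{-\ell/2}\prod_{i=1}^{k_0}\max(s_i,\eta)\,.
\]
The function $\log\max(s,\eta)$ is continuous, bounded below, and at least $\log s$. Combining the last display with \eqref{eq:walk} and \eqref{eq:chain}, we find that with probability at least $1-C\sqrt\delta-o(1)$,
\[
\frac1p\log|\det(A-zI_p)|\ge\theta\Big(\frac12\log\theta+U\Big(\frac z{\sqrt\theta}\Big)\Big)-2\eps\log C_z-4\eps\log\frac e{t\eps}-o(1)\,.
\]
The number $t$ does not depend on $\eps$, so the right side tends to $U(z)$ as $p\to\infty$ and then $\eps\to0$. Since $\delta$ is arbitrary, this gives the lower bound in \eqref{eq:goal} and proves Theorem~\ref{thm:general}.

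\appendix
\section{Hermitization and standard inequalities}\label{app}

This appendix states the published results used above. The first is the replacement principle \cite[Theorem 2.1]{TaoVu10}, applied to $A$ and to a diagonal matrix whose entries are i.i.d.\ uniform on the unit disc.

\begin{theorem}\label{thm:girko}
Let $A$ be a random $p\times p$ matrix such that $\|A\|_\F^2/p$ is bounded in probability. If \eqref{eq:goal} holds for almost every $z\in\C$, then the empirical spectral distribution of $A$ converges weakly, in probability, to the uniform distribution on the unit disc.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.62]{Ver12}}]\label{thm:gram}
Let $Y_1,\dots,Y_p$, with $p\le N$, be independent random vectors in $\R^N$ such that $\E[Y_jY_j^\top]=I_N$ and $\|Y_j\|=\sqrt N$ almost surely. Put $m=N^{-1}\E\max_j\sum_{l\ne j}\langle Y_j,Y_l\rangle^2$. Then
\[
\E\Big\|\frac1N\big(\langle Y_j,Y_l\rangle\big)_{j,l}-I_p\Big\|_\op\le C\sqrt{\frac{m\log p}N}\,.
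\]
\end{theorem}

\begin{lemma}\label{lem:smallball}
Let $t>0$ and $y\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Esseen \cite{Ess68})} For independent uniform signs $\eps_i$ and real numbers $y_i$,
\[
\p\Big(\Big|\sum_i\eps_iy_i-y\Big|\le2t\Big)\le Ct\Big(\sum_i\min(y_i^2,t^2)\Big)^{-1/2}.
\]
\item \textup{(Carbery and Wright \cite{CarWri01})} Let $Q$ be a polynomial of degree at most two in independent standard Gaussian variables, or an $L^2$ limit of such polynomials, with $\Var Q>0$. Then $\p(|Q-y|\le t\sqrt{\Var Q})\le C\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Maurey \cite{Mau79}]\label{lem:maurey}
Let $F$ be a real function of a uniform permutation of $[n]$ that changes by at most $L$ under any transposition. Then $\p(|F-\E F|\ge t)\le2\exp(-ct^2/(nL^2))$ for all $t>0$.
\end{lemma}

\begin{lemma}[Mirsky \cite{Mir60}]\label{lem:mirsky}
The singular values of two $p\times p$ matrices $B$ and $B'$, listed in decreasing order, satisfy $\sum_k(s_k(B)-s_k(B'))^2\le\|B-B'\|_\F^2$.
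\end{lemma}

\end{document}
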